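\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\title[The period conjecture at non-ordinary primes]{The period conjecture for Hilbert cuspforms with complex multiplication at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the $p$-optimal complex periods of a Hilbert cuspform with complex multiplication agree with its CM period up to $p$-adic units. The result holds at every good prime $p\geq 5$ in the Fontaine--Laffaille range, ordinary or not, and uses no main conjecture.
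\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A formula for the $p$-part of an $L$-value has a meaning only after a period has been fixed up to a $p$-adic unit. A Hilbert cuspform with complex multiplication has two natural periods. The \emph{$p$-optimal period} comes from the integral cohomology of the Hilbert modular variety, and it normalises modular symbols. The \emph{CM period} comes from N\'eron differentials, and it occurs in Katz's measure and in the conjecture of Birch and Swinnerton-Dyer.

Hara and Ochiai conjectured that the two agree up to a unit when $p$ is ordinary \cite[Conjecture 2.26]{HO}. They need this to control the $\mu$-invariant in their cyclotomic main conjecture. Over $\Q$ they report a partial result of Ochiai and Prasanna, which uses the modular parametrisation and the nonvanishing of twisted $L$-values modulo $p$. They observe that neither tool is available over a general totally real field \cite[Remark 2.27]{HO}. The purpose of this article is to prove the relation by a method which needs neither, and which also works at \emph{non-ordinary} primes, where there is no Katz measure and no CM Hida family.

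\medskip
Let $p\geq5$ be a prime, and fix embeddings of $\Qb$ into $\C$ and $\Qb_p$. Let $\cW\subset\Qb$ be the resulting valuation ring and $\mathfrak m$ its maximal ideal. Let $F$ be a CM field of degree $2d$, with maximal totally real subfield $F^+$, and let $\Sigma$ be \emph{any} CM type of $F$. Let $\eta$ be a gr\"o{\ss}encharacter of $F$ of conductor $\mathfrak C$ whose ideal character satisfies
\[
\eta^*((\alpha))=\prod_{\sigma\in\Sigma}\sigma(\alpha)^{\mu_\sigma}\bar\sigma(\alpha)^{\mu_{\bar\sigma}}\quad(\alpha\equiv1\bmod\mathfrak C),\qquad \mu_\sigma<\mu_{\bar\sigma}.
\]
Its theta lift $f=\vartheta(\eta)$ is a primitive Hilbert cuspform, of some level $\mathfrak N$ and of classical weight $k_\sigma=\mu_{\bar\sigma}-\mu_\sigma+1\geq2$. Put $w=\sum_\sigma(k_\sigma-1)$. We assume throughout the following condition.
\begin{description}
\item[(FL)] The prime $p$ is unramified in $F$ and prime to $\mathfrak C$, and $p>w+1$.
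\end{description}
Nothing is assumed on the splitting of $p$ in $F$.

Let $V_f$ be the $f$-eigenspace in the compactly supported middle cohomology of the Hilbert modular variety, with coefficients in $\Qb$. Let $T_f\subset V_f$ be the lattice of $\cW$-integral classes, and $[f]\in V_f\otimes\C$ the Eichler--Shimura class. The partial complex conjugations $c_J$, for $J\subset\Sigma$, form a group of order $2^d$ acting on $T_f$. For each character $\epsilon$ of this group, the $p$-optimal period $C_f^\epsilon$ is defined by $[f]^\epsilon=C_f^\epsilon b^\epsilon$, where $b^\epsilon$ is a basis of $T_f^\epsilon$.

The abelian variety $A=\C^\Sigma/\Sigma(\mathfrak r_F)$ extends to an abelian scheme over $\cW$. For $\sigma\in\Sigma$, write a $\cW$-basis of the $\sigma$-part of its invariant differentials as $\omega_\sigma=\Omega_\sigma\,du_\sigma$. The CM period of $f$ is $\Omega_\infty=\prod_\sigma\Omega_\sigma^{k_\sigma-1}$.

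\begin{Thm}[= Corollary \ref{cor:A}]\label{A}
For every signature $\epsilon$, the number $(2\pi i)^wC_f^\epsilon/\Omega_\infty$ belongs to $\cW^\times$.
\end{Thm}

Two comments relate this to \cite{HO}. First, $T_f$ consists of the integral classes \emph{lying in} the eigenspace, which is the usual normalisation and makes the modular symbols integral. The wording of \cite[Definition 2.14]{HO} uses a projection onto the eigenspace, which would enlarge the lattice at congruence primes. Second, under (FL) the remaining factors in the conjecture of \cite{HO} are units times a power of $2\pi i$. We have taken the power for which the ratio is algebraic.

Theorem \ref{A} follows from a description of the whole lattice.

\begin{Thm}[= Theorem \ref{thm:B}]\label{B}
The class $e_f=(2\pi i)^w[f]/\Omega_\infty$ lies in $T_f$, and the $2^d$ classes $c_Je_f$ form a $\cW$-basis of $T_f$.
\end{Thm}

The method also applies to forms without complex multiplication which are congruent to $f$. No freeness of the cohomology over the Hecke algebra is needed.

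\begin{Thm}[= Theorem \ref{thm:C}]\label{C}
Let $g$ be a primitive form of the same weight and level as $f$. Suppose that its classical Fourier coefficients lie in $\cW$ and are congruent to those of $f$ modulo $\mathfrak m$. Then the $p$-optimal periods of $g$ can be chosen so that, for every $\epsilon$,
\[
[g]^\epsilon/C_g^\epsilon\equiv(2\pi i)^w[f]^\epsilon/\Omega_\infty\pmod{\mathfrak m}
\]
in integral cohomology modulo torsion.
\end{Thm}

For a CM elliptic curve over $F^+$, Theorem \ref{A} identifies the period of modular symbols with the N\'eron period at supersingular as well as ordinary primes (Corollary \ref{cor:E}). We do not treat primes which violate (FL), so the ordinary conjecture of \cite{HO} is not proved here in full. Nor do we prove the nonvanishing of the cyclotomic $p$-adic $L$-function, which is assumed in \cite[Theorem D]{HO}.

\medskip
The algebraicity of the ratio in Theorem \ref{A} follows from work of Shimura \cite{Sh75,Sh78}, refined by Blasius \cite{Bl86}. Kings and Sprang \cite{KS} prove integrality results for Hecke $L$-values divided by CM periods. These results concern $L$-values and do not determine $T_f$.

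We show instead that $f$ and a differential form on a power of $A$ have the same complex period \emph{and} the same period in $B_\dR$. To do so, we extend $f$ to a theta series on a unitary Shimura variety and restrict the extension to products of curves. The theory of Fontaine and Laffaille then converts the equality of $p$-adic periods into an equality of lattices.

Several ideas here are borrowed. Holomorphic theta classes on unitary groups go back to Kazhdan \cite{Kaz}, Borel and Wallach \cite{BW} and Anderson \cite{An}. Detecting holomorphic forms on Shimura subvarieties is the method of Oda \cite{Od} and of Clozel and Venkataramana \cite{CV}. The cohomology of quotients of products of balls was studied by Blasius and Rogawski \cite{BR}. Integral $p$-adic Hodge theory was applied to modular cohomology by Faltings and Jordan \cite{FJ} and by Dimitrov \cite{Di}. Theorem \ref{C} is modelled on Vatsal's congruences \cite{Vat}.

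The article is organised as follows. Section \ref{sec:an} realises $f$ on a Kuga--Sato variety, extends it, and proves the restriction statement. Section \ref{sec:alg} compares the periods and the lattices, and gives the applications. Appendix \ref{app} contains a lemma on Mumford--Tate groups.

\subsubsection*{\bf Notation}
We write $\mathfrak r_F$ and $\mathfrak r$ for the rings of integers of $F$ and $F^+$, and identify $\Sigma$ with the set of real places of $F^+$. The upper half plane is $\mathfrak h$. For $\xi\in F^+$ and $z\in\mathfrak h^\Sigma$ put $\mathbf e(\xi z)=\exp(2\pi i\sum\sigma(\xi)z_\sigma)$. Put $m_\sigma=k_\sigma-2$ and $r=\sum m_\sigma=w-d$, and fix a sequence $\sigma_1,\dots,\sigma_r$ in which each $\sigma$ occurs $m_\sigma$ times. Fix a totally imaginary $\delta\in\mathfrak r_F$, prime to $p$, with $\mathrm{Im}\,\sigma(\delta)>0$ for all $\sigma\in\Sigma$.

Put $W=W(\overline{\mathbb F}_p)$, $K=W[1/p]$ and $I=\mathrm{Gal}(\overline K/K)$, and let $R$ be the ring of integers of $\overline K$. Thus $\Qb\subset\overline K\subset B_\dR$. An element of a free module over a valuation ring is \emph{primitive} if it is nonzero modulo the maximal ideal.

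\section{The analytic side}\label{sec:an}

\subsection{Hilbert cuspforms with complex multiplication}
Write the Hilbert modular variety of level $\hat\Gamma_1(\mathfrak N)$ as $Y=\bigsqcup_i\Gamma_i\backslash\mathfrak h^\Sigma$, using ideal class representatives prime to $p$. The classical components of $f$ are
\[
f_i(z)=u_i\sum_{\xi\gg0}C(\xi\mathfrak t_i)\prod_\sigma\sigma(\xi)^{-\mu_\sigma}\mathbf e(\xi z),\qquad C(\mathfrak a)=\sum_{N_{F/F^+}\mathfrak A=\mathfrak a}\eta^*(\mathfrak A).
\]
Here $u_i\in\cW^\times$, the ideal $\mathfrak t_i$ is prime to $p$, and $\mathfrak A$ runs over integral ideals prime to $\mathfrak C$. For a totally positive $c\in F^+$ and a Schwartz function $\varphi$ on the finite ad\`eles of $F$, put
\[
\theta_{c,\varphi}(z)=\sum_{\alpha\in F}\varphi(\alpha)\prod_{\sigma\in\Sigma}\bar\sigma(\alpha)^{k_\sigma-1}\,\mathbf e(c\alpha\bar\alpha z).
\]

\begin{lem}\label{lem:fourier}
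Each $f_i$ is a finite sum of series $\theta_{c,\varphi}$. The Fourier coefficients of the $f_i$ lie in $\cW$, and at least one of them is a unit.
\end{lem}
\begin{proof}
Write $\mathfrak A=\alpha\mathfrak B$, where $\alpha\equiv1\bmod\mathfrak C$ and $\mathfrak B$ runs over representatives, prime to $p$, of the ray classes modulo $\mathfrak C$. Then $\xi=c\alpha\bar\alpha$, where $c$ is a totally positive generator of $N_{F/F^+}(\mathfrak B)\mathfrak t_i^{-1}$. Modulo norms of units congruent to $1$, there are finitely many such $c$. The corresponding term of the coefficient is
\[
u_i\,\eta^*(\mathfrak B)\prod_\sigma\sigma(c)^{-\mu_\sigma}\cdot\prod_\sigma\bar\sigma(\alpha)^{k_\sigma-1}.
\]
This gives the first assertion. The factor before the dot is a unit and $\alpha$ is integral at $p$, so the term lies in $\cW$. The coefficient with $\xi\mathfrak t_i=\mathfrak r$ is a unit.
\end{proof}

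Let $\mathscr L$ be the standard local system of \cite[Section 2.2.1]{HO}. Its restriction to $SL_2$ is $\bigotimes_\sigma\mathrm{Sym}^{m_\sigma}$. The class $[f]$ is represented by $f_i(z)\prod_\sigma(X_\sigma+z_\sigma Y_\sigma)^{m_\sigma}dz$, where $dz=\bigwedge_\sigma dz_\sigma$. The space $V_f\subset H^d_c(Y,\mathscr L(\Qb))$ injects into $H^d(Y,\mathscr L(\Qb))$, and $T_f$ is its intersection with the image of $H^d_c(Y,\mathscr L(\cW))$.

By the Eichler--Shimura--Harder isomorphism \cite{Ha}, the classes $c_J[f]$ form a basis of $V_f\otimes\C$. If the weight is normalised to be $w$, then $c_J[f]$ has Hodge type $(w-w_J,w_J)$, where $w_J=\sum_{\sigma\in J}(k_\sigma-1)$. In particular \emph{the part of type $(w,0)$ is the line $\C[f]$}.

\subsection{The Kuga--Sato variety}
For an abelian scheme $\pi\colon\cC\to B$ over a smooth variety, put
\[
\cH(\cC/B)=H^d\bigl(B,(R^1\pi_*\Q)^{\otimes r}\bigr).
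\]
This is the direct summand of $H^w(\cC^r,\Q)$ on which multiplication by an integer $a$ on any one factor of the fibre power acts as $a$. The space $\Fil^w\cH(\cC/B)_\C$ consists of the closed holomorphic $d$-forms on $B$ with values in $(\mathrm{Lie}\,\cC)^{\vee\otimes r}$ and with logarithmic poles at infinity \cite[Chapter VI]{FC}. This description is compatible with pullback.

Choose a large prime $\mathfrak q$ of $F^+$ with $N\mathfrak q\not\equiv0,\pm1\pmod p$. This is possible because $p\geq5$ is unramified in $F^+$. The group $E_+$ of totally positive units acts trivially on $\mathfrak h^\Sigma$ and on $\mathscr L$. Let $\Gamma_i'$ consist of the elements of $\Gamma_iE_+\cap SL_2(F^+)$ congruent to $1$ modulo $\mathfrak q$. It is a neat congruence subgroup of level prime to $p$. Put $M=\bigsqcup_i\Gamma_i'\backslash\mathfrak h^\Sigma$. On each component, $M\to Y$ is the quotient by a group of order dividing $2^dN\mathfrak q(N\mathfrak q^2-1)$, hence prime to $p$.

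Let $\mathcal A\to M$ be the universal Hilbert--Blumenthal abelian scheme. Put $\cB=\mathcal A\otimes_{\mathfrak r}\mathfrak r[\delta]\cong\mathcal A^2$, and let $Z=\cB^r$ be its fibre power. Let $u_{s,\sigma}$ be the standard coordinate on the $\sigma$-eigenspace of $F$ in the Lie algebra of the $s$-th factor. Define a holomorphic $w$-form on $Z$ by
\[
\omega_f=(2\pi i)^wf_i(z)\,dz\wedge du_{1,\sigma_1}\wedge\dots\wedge du_{r,\sigma_r}.
\]
Since the level is prime to $p$, the variety $Z_{\overline K}$ has a model $\mathcal Z=\overline{\mathcal Z}\setminus\mathcal D$ over $W$, where $\overline{\mathcal Z}$ is smooth and proper and $\mathcal D$ is a relative normal crossings divisor \cite{Ra,La}.

\begin{lem}\label{lem:KS}\leavevmode
\begin{enumerate}
\item The module $H^d_c(Y,\mathscr L(\cW))$ is a direct summand of $H^w_c(Z,\cW)$, in such a way that $(2\pi i)^w[f]$ is the class of $\omega_f$.
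\item The space $V_f$ is the image of an idempotent $\mathrm{pr}_f$ which is a $\Qb$-linear combination of finite algebraic correspondences on $Z$.
\item The form $\omega_f$ is defined over $\Qb$. It is a primitive element of
\[
H^0\bigl(\overline{\mathcal Z},\Omega^w(\log\mathcal D)(-\mathcal D)\bigr)\otimes_WR.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $a$ be a primitive root modulo $p$. Multiplication by $a$ acts on $R^j\pi_*$ as $a^j$. For $0\leq j\leq w+1$ we have $a^j\equiv a\pmod p$ only if $j=1$. The Leray spectral sequence therefore makes $H^d_c(M,(R^1\pi_*\cW)^{\otimes r})$ a direct summand of $H^w_c(Z,\cW)$.

Since $p$ is unramified in $F$, the sheaf $R^1\pi_*\cW$ splits into rank two eigenspaces indexed by the embeddings of $F$. Take the $\sigma_s$-eigenspace in the $s$-th factor. Then symmetrise, which is allowed as $p>m_\sigma$. Finally take invariants under the covering group of $M\to Y$. The result is $H^d_c(Y,\mathscr L(\cW))$, and $du_{s,\sigma}$ corresponds to $X_\sigma+z_\sigma Y_\sigma$.

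(2) Compose the projectors just used with a polynomial in the Hecke operators. Up to algebraic scalars, these operators are induced by isogenies over finite \'etale correspondences on $M$.

(3) The class of $\omega_f$ has type $(w,0)$ in $H^w_c(Z)$, so $\omega_f$ is a section of the stated sheaf on the generic fibre. Integrality and primitivity can be tested on $\mathcal Z$, which is fibrewise dense in $\overline{\mathcal Z}$. As $p$ is unramified, the forms $2\pi i\,dz_\sigma$ and $2\pi i\,du_{s,\sigma}$ are $\cW$-bases of the corresponding eigenspaces of logarithmic differentials on the Tate variety. Now apply the $q$-expansion principle \cite{Ra} and Lemma \ref{lem:fourier}.
\end{proof}

\subsection{Extension to a unitary Shimura variety}
For each $\tau\in\Sigma$, choose an anisotropic hermitian plane $U_\tau$ over $F$ of signature $(1,1)$ at $\tau$ and $(2,0)$ at the other real places. Let $U''$ be a totally positive line, and put
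\begin{equation}\label{eq:decomp}
U=\bigoplus_{\tau\in\Sigma}U_\tau\oplus U''.
\end{equation}
Then $U$ has signature $(n,1)$ at every real place, with $n=2d\geq2$. Its underlying quadratic form has dimension at least $6$ and is everywhere indefinite, so it is isotropic. Hence there is a second decomposition
\[
U=U_0\oplus U',
\]
with $U_0$ a hyperbolic plane and $U'$ totally positive.

Let $G=SU(U)$. Its symmetric domain $\mathscr D$ consists of the tuples $x=(x_\sigma)$ of negative lines $x_\sigma\subset U^\sigma=U\otimes_{F,\sigma}\C$. A lattice in $U$ and a neat congruence subgroup $\Gamma$ preserving it define an abelian scheme $\cC\to S=\Gamma\backslash\mathscr D$. The $\sigma$-eigenspace of its Lie algebra at $x$ is $U^\sigma/x_\sigma\cong x_\sigma^\perp$.

Write $U_0=F\otimes_{F^+}(F^+)^2$, so that $SU(U_0)=SL_2$. For a suitable basis of $(F^+)^2$, the domain of $U_0$ is $\mathfrak h^\Sigma$ and the associated family is isogenous to $\cB$. For a large enough lattice in $U$ we thus obtain a morphism of families
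\[
i\colon(\cB/M')\longrightarrow(\cC/S),
\]
where $M'$ is a finite cover of any given component of $M$. This morphism, and those of Section \ref{ssec:res}, come from morphisms of Shimura data. They are therefore defined over $\Qb$.

\begin{pro}\label{pro:ext}
For every $(c,\varphi)$, one can choose $i$ and $\omega\in\Fil^w\cH(\cC/S)_\C$ so that
\[
i^*\omega=\theta_{c,\varphi}(z)\,dz\otimes du_{1,\sigma_1}\otimes\dots\otimes du_{r,\sigma_r}.
\]
\end{pro}
\begin{proof}
Let $h$ be the hermitian form, and give $U$ the symplectic form $\mathrm{Tr}_{F/\Q}(\delta h)$. The Weil representation restricts to a representation of the ad\`elic group of $G$, and the theta distribution $\Theta_U$ is invariant under the rational points \cite{Ku}.

\smallskip\noindent\emph{The local cocycle.} Fix $\sigma$, and write $x=x_\sigma$ for a negative line in $U_0^\sigma$ and $m=m_\sigma$. We have $\mathfrak p^+=\mathrm{Hom}(x,x^\perp)$ and $\mathfrak p^-=\mathrm{Hom}(x^\perp,x)$. The numbers $\mathrm{Im}\,\sigma(\delta)$ all have the same sign. Hence the additive character can be chosen so that, at every $\sigma$, the Fock model \cite[Chapter VIII]{BW} is
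\[
\mathscr F=x^{-1}\otimes\mathrm{Sym}(x^\perp\oplus x^{-1}).
\]
Here $\mathfrak p^+=x^{-1}\otimes x^\perp$ acts by multiplication, and $\mathfrak p^-$ lowers by one the degree in each of $x^\perp$ and $x^{-1}$.

Let $t\mapsto\bar t$ be the projection $\mathrm{Sym}^mU^\sigma\to\mathrm{Sym}^mx^\perp$. Define a relative Lie algebra cochain $\gamma\colon\mathfrak p\otimes\mathrm{Sym}^mU^\sigma\to\mathscr F$ to be zero on $\mathfrak p^-$, and on $\mathfrak p^+$ by
\[
\gamma\bigl((\xi\otimes v)\otimes t\bigr)=\xi\otimes v\bar t\ \in\ x^{-1}\otimes\mathrm{Sym}^{m+1}x^\perp.
\]
It is equivariant under the stabiliser of $x$. Its differential at $(X,X',t)$ is
\[
X\gamma(X'\otimes t)-X'\gamma(X\otimes t)-\gamma(X'\otimes Xt)+\gamma(X\otimes X't).
\]
For $X,X'\in\mathfrak p^+$ this vanishes, since $X\gamma(X'\otimes t)$ and $\gamma(X'\otimes Xt)$ are each symmetric in $X$ and $X'$. For $X'\in\mathfrak p^-$ every term vanishes, since $X'$ kills the image of $\gamma$ and $\overline{X't}=0$. So $\gamma$ is a cocycle.

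\smallskip\noindent\emph{The global form.} Take the product of these cocycles over $\Sigma$, tensor it with a finite vector $\varphi\otimes\varphi'$ adapted to $U_0\oplus U'$, and apply $\Theta_U$. The result is a closed $d$-form $\omega$ on $\mathscr D$, invariant under a congruence subgroup. It is holomorphic because $\mathfrak p^-$ kills the image of $\gamma$. It takes values in $\bigotimes_s(U^{\sigma_s}/x_{\sigma_s})^\vee$ because $\gamma$ depends only on $\bar t$. It has moderate growth, hence logarithmic poles \cite{Mu}. Thus $\omega\in\Fil^w\cH(\cC/S)_\C$.

\smallskip\noindent\emph{The restriction.} We have $\Theta_U=\Theta_{U_0}\otimes\Theta_{U'}$, and $SU(U_0)$ acts only on the first factor. Choose $\varphi'$ so that $\Theta_{U'}$ takes the value $1$ on the vacuum vector tensored with $\varphi'$. Let $v_\sigma$ span $x_\sigma^\perp\cap U_0^\sigma$. Then the coefficient of $i^*\omega$ is the theta series of $U_0$ attached to $\bigotimes_\sigma v_\sigma^{k_\sigma-1}\otimes\varphi$.

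In the Schr\"odinger model, the Weil representation of $SU(U_0)$ is the one attached to a totally positive multiple of the norm form of $F$. By rescaling a basis vector of $(F^+)^2$ we can make this multiple equal to $c$. The vector $v_\sigma^{k_\sigma-1}$ is a lowest weight vector. An element $u$ of the local norm one group acts on it by $\sigma(u)^{k_\sigma-1}$ relative to the vacuum. It is therefore a nonzero multiple of $\bar\sigma(\alpha)^{k_\sigma-1}$ times the Gaussian. (The opposite convention conjugates all places at once, and is undone by $\alpha\mapsto\bar\alpha$.) After scaling $\omega$ we obtain $\theta_{c,\varphi}$.
\end{proof}

\subsection{Restriction to products of curves}\label{ssec:res}
The decomposition \eqref{eq:decomp} embeds a product of $d$ discs in $\mathscr D$, by requiring $x_\tau\subset U_\tau^\tau$ for every $\tau$. Over this product, $U''$ defines a constant abelian subvariety $A''$ with complex multiplication. Translating \eqref{eq:decomp} by a rational point $g$ of $G$ gives a morphism of families
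\[
j_g\colon(A''\times X_g/X_g)\longrightarrow(\cC/S),
\]
where $X_g$ is a product of $d$ compact Shimura curves of neat level. Note that
\begin{equation}\label{eq:ab}
\cH(A''\times X_g/X_g)=H^d(X_g)\otimes H^1(A'')^{\otimes r}.
\end{equation}

\begin{pro}\label{pro:res}
Let $\omega\in\Fil^w\cH(\cC/S)_\C$, and suppose that $j_g^*\omega=0$ for every $g$. Then the component of $i^*\omega$ on which $F^{\otimes r}$ acts through $(\sigma_1,\dots,\sigma_r)$ is zero.
\end{pro}
\begin{proof}
Let $x\in\mathscr D$, choose bases $\xi_\sigma$ of $x_\sigma^{-1}$, and let $v_\sigma,v'_\sigma\in x_\sigma^\perp$. Put
\[
Q_x(v,v')=\omega_x\Bigl(\bigwedge_\sigma\xi_\sigma\otimes v_\sigma;\ v'_{\sigma_1},\dots,v'_{\sigma_r}\Bigr).
\]
The equation $j_g^*\omega=0$ gives $Q_x(v,v')=0$ whenever $x_\sigma$ and $v_\sigma$ lie in $gU_\sigma^\sigma$ and $v'_\sigma$ lies in $g(U'')^\sigma$ for all $\sigma$.

The rational points of $G$ are dense in $SU(n,1)^\Sigma$. Moreover $SU(n,1)$ is transitive on triples of mutually orthogonal lines of signs $(-,+,+)$. By continuity, $Q_x(v,v')=0$ for every $x$ as soon as $v_\sigma\perp v'_\sigma$ for all $\sigma$.

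Now $Q_x$ is a complex polynomial. Since $U(n)$ is Zariski dense in $GL_n(\C)$, orthogonal pairs are Zariski dense among all pairs. Hence $Q_x=0$. The component in question is given by $Q_x(v,v)$ with $x_\sigma$ and $v_\sigma$ in $U_0^\sigma$.
\end{proof}

\begin{cor}\label{cor:geom}
There exist a finite cover $M'\to M$, with $Z'=Z\times_MM'$, a finite direct sum $\cH$ of spaces $\cH(\cC/S)$, and a finite direct sum $\cH^{\rm ab}$ of spaces \eqref{eq:ab}, together with maps
\[
H^w(Z')\xleftarrow{\ i^*\ }\cH\xrightarrow{\ j^*\ }\cH^{\rm ab}
\]
induced by morphisms over $\Qb$, such that $\omega_f\in(i^*\cH)_\C$ and $\omega_f\notin(i^*\ker j^*)_\C$.
\end{cor}
\begin{proof}
Apply Proposition \ref{pro:ext} to each theta series in Lemma \ref{lem:fourier}, and let $i^*$ be the sum of the pullbacks. As $\cH$ is finite dimensional, finitely many of the $j_g^*$ have the same common kernel as all of them. These define $j^*$. Morphisms of mixed Hodge structures are strict, so
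\[
\Fil^w(i^*\ker j^*)_\C=i^*\Fil^w(\ker j^*)_\C.
\]
By Proposition \ref{pro:res}, every element of this space has zero $(\sigma_1,\dots,\sigma_r)$-component. But $\omega_f$ is nonzero and equal to that component of itself.
\end{proof}

\section{The algebraic side}\label{sec:alg}

\subsection{Realisations}
By a \emph{realisation} we mean a mixed $\Q$-Hodge structure $H$ with the following data: an action of an open subgroup of $G_\Q$ on $H\otimes\Q_p$, a filtered $\Qb$-vector space $H_\dR$, and comparison isomorphisms
\[
\kappa_\infty\colon H_\dR\otimes_{\Qb}\C\cong H\otimes\C,\qquad
\kappa_p\colon H_\dR\otimes_{\Qb}B_\dR\cong H\otimes B_\dR.
\]
The first is filtered. The second is equivariant for an open subgroup of $I$, once a basis of $H_\dR$ is declared invariant. Open subgroups may be shrunk at will. Realisations form an abelian category. The cohomology of a smooth variety over $\Qb$, with or without compact support, is functorially a realisation \cite{Fa89}.

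If $B$ is smooth and projective, then $H^w(B)$ is a semisimple realisation. Indeed its polarisation is built from cup products and the Lefschetz operator, so the orthogonal complement of a subobject is a subobject.

A realisation is \emph{abelian} if it is a subquotient of $H^w$ of an abelian variety. The spaces \eqref{eq:ab} are abelian, because the cohomology of a curve of positive genus is a quotient of that of its Jacobian. We use the following theorem of Deligne \cite{De} and Blasius \cite{Bl94}.

\begin{thm}\label{thm:DB}
Every morphism of Hodge structures between abelian realisations is a morphism of realisations.
\end{thm}

We say that $\omega\in H_\dR$ \emph{has periods} $(a,b)\in\C^\times\times B_\dR^\times$ if there is a nonzero $e\in H\otimes\Qb$ with $\kappa_\infty(\omega)=ae$ and $\kappa_p(\omega)=be$. An open subgroup of $I$ then acts on $\Qb_pe$ through the character $g\mapsto b/g(b)$.

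The class $\omega_\sigma$ has periods, since it spans an eigenline of $F$ in $H^1(A)$. Let $\omega_A$ be the external product of the $\omega_\sigma$ on $A^w$, with $\omega_\sigma$ taken $k_\sigma-1$ times. Let $e_A$ be the corresponding product of the $du_\sigma$. Then
\[
\kappa_\infty(\omega_A)=\Omega_\infty e_A,\qquad\kappa_p(\omega_A)=\Omega_pe_A
\]
for some $\Omega_p\in B_\dR^\times$. Since $p$ is unramified in $F$, the class $e_A$ is primitive in $H^w(A^w,\cW)$.

\subsection{Comparison of the periods}
For a CM type $\Phi$ of $F$, let $A_\Phi$ be an abelian variety of type $(F,\Phi)$, with $A_\Sigma=A$. Put
\[
\ell_\Phi=\bigotimes_{\sigma\in\Sigma}H^1(A_\Phi,\Qb)_\sigma^{\otimes(k_\sigma-1)}\subset H^w(A_\Phi^w,\Qb).
\]
This line has Hodge type $(w,0)$ exactly when $\Phi=\Sigma$, and $\ell_\Sigma=\Qb e_A$.

\begin{lem}\label{lem:galois}
On an open subgroup of $G_\Q$, the semisimplification of $V_f\otimes\Qb_p\subset H^w_c(Z,\Qb_p)$ is $\bigoplus_\Phi\ell_\Phi\otimes\Qb_p$.
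\end{lem}
\begin{proof}
By Brylinski and Labesse \cite[Th\'eor\`eme 3.4.5]{BL}, this semisimplification is that of the tensor induction from $F^+$ to $\Q$ of $\mathrm{Ind}_F^{F^+}\eta^{\rm gal}$. This holds up to a Tate twist and, according to conventions, duality.

Over a large Galois number field $L$, the tensor induction is the sum of the characters $\eta\circ N_\Phi$. Here $N_\Phi\colon L^\times\to F^\times$ is the reflex norm, which satisfies $N_\Phi(\alpha)\overline{N_\Phi(\alpha)}=N_{L/\Q}(\alpha)$. For $\alpha$ congruent to $1$ modulo a suitable ideal, we therefore have
\[
\eta^*((N_\Phi\alpha))=N_{L/\Q}(\alpha)^{\sum_\sigma\mu_\sigma}\prod_{\sigma\in\Sigma}\sigma(N_{\bar\Phi}\alpha)^{k_\sigma-1}.
\]
By the Shimura--Taniyama formula, the last product is the character of $\ell_{\bar\Phi}$. Duality permutes these characters up to a Tate twist. The twist is determined by the weight $w$.
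\end{proof}

\begin{pro}\label{pro:periods}\leavevmode
\begin{enumerate}
\item The class $e_f=(2\pi i)^w[f]/\Omega_\infty$ lies in $V_f$, and $\kappa_p(\omega_f)=\Omega_pe_f$.
\item The projection $P$ onto the line of $e_f$, along the span of the $c_Je_f$ with $J\neq\emptyset$, commutes on $V_f\otimes\Qb_p$ with an open subgroup of $G_\Q$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $H_!$ be the image of $H^w_c(Z)$ in $H^w(Z)$. It is a subquotient of the cohomology of a smooth projective compactification, so it is semisimple. Write $H_!=N\oplus N'$, where $N$ is abelian and $N'$ has no abelian constituent. Both summands are stable under all endomorphisms of $H_!$. By Lemma \ref{lem:KS}(2), we may identify $V_f$ with $\mathrm{pr}_f(H_!\otimes\Qb)$. Thus
\[
V_f=V'\oplus V'',\qquad V'=\mathrm{pr}_f(N\otimes\Qb),\quad V''=\mathrm{pr}_f(N'\otimes\Qb).
\]
This decomposition respects Hodge types. So the line $\C\omega_f$ lies in $V'_\C$ or in $V''_\C$.

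Regard $H_!$ as a subobject of $H^w(Z')$, and use Corollary \ref{cor:geom}. The realisation $i^*\cH/i^*\ker j^*$ is a subquotient of $\cH^{\rm ab}$, so it is abelian. It follows that $N'\cap i^*\cH\subset i^*\ker j^*$. The corollary then shows that $\omega_f\notin N'_\C$. Hence $\omega_f\in V'_\C$.

Choose an abelian variety $B$ which has all the $A_\Phi$ as factors and for which $N$ is a summand of $H^w(B)$. Let $\cG$ be its Mumford--Tate group. Then $V'\oplus\bigoplus_\Phi\ell_\Phi$ is a representation of $\cG_{\Qb}$. By Lemma \ref{lem:galois}, its Galois constituents have dimension one on an open subgroup. Lemma \ref{lem:MT} shows that $\cG$ acts on it through a torus, in which the image of every small open subgroup of the Galois group is Zariski dense. By Lemma \ref{lem:galois} again, $V'$ is isomorphic as a representation of $\cG$ to a sum of lines $\ell_\Phi$. Only $\ell_\Sigma$ has type $(w,0)$. So $\C\omega_f=\C e$ for some $e\in V'$ spanning a $\cG$-stable line isomorphic to $\ell_\Sigma$.

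As $\cG$ is reductive, there is a $\cG$-equivariant map $u\colon H^w(A^w,\Qb)\to N\otimes\Qb$ with $u(e_A)=e$. It is a $\Qb$-linear combination of morphisms of Hodge structures. By Theorem \ref{thm:DB}, it has a de Rham component $u_\dR$, and
\[
\kappa_\infty(u_\dR\omega_A)=\Omega_\infty e,\qquad\kappa_p(u_\dR\omega_A)=\Omega_pe.
\]
The classes $u_\dR\omega_A$ and $\omega_f$ are both defined over $\Qb$ and are proportional over $\C$. After scaling $e$ by an element of $\Qb^\times$, they are equal. Then $e=e_f$, which proves (1).

For (2), choose a $\cG$-equivariant projection of $N\otimes\Qb$ onto $\Qb e_f$, and extend it by zero on $N'\otimes\Qb$. It commutes with an open subgroup of $G_\Q$ by Theorem \ref{thm:DB}. It preserves Hodge types, so it kills $c_Je_f$ for $J\neq\emptyset$. Its restriction to $V_f$ is therefore $P$.
\end{proof}

\subsection{Comparison of the lattices}
Let $\mathbb D$ be the covariant Fontaine--Laffaille functor \cite{FL}. It attaches a filtered free $W$-module to each $I$-stable lattice in a crystalline representation whose filtration jumps lie in $[0,p-2]$. It is exact, and so is $\Fil^j\mathbb D$ for every $j$. We use the following theorem of Faltings \cite[Theorems 4.1 and 5.3]{Fa89}; see also \cite[Section 5]{Di}.

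\begin{thm}\label{thm:Faltings}
Let $\mathcal Z$ be the complement of a relative normal crossings divisor $\mathcal D$ in a smooth proper $W$-scheme $\overline{\mathcal Z}$, and let $w\leq p-2$. Then $T=H^w_c(\mathcal Z_{\overline K},\mathbb Z_p)/\mathrm{torsion}$ is a lattice in a crystalline representation. The comparison isomorphism identifies $\mathbb D(T)$ with the quotient by torsion of
\[
H^w\bigl(\overline{\mathcal Z},\Omega^\bullet(\log\mathcal D)(-\mathcal D)\bigr).
\]
In this group, $\Fil^w=H^0(\overline{\mathcal Z},\Omega^w(\log\mathcal D)(-\mathcal D))$ is a direct summand.
\end{thm}

By (FL), the theorem applies to the Kuga--Sato variety $Z$. It also applies to $A^w$. Indeed $\mathfrak r_F\otimes W$ is a product of copies of $W$, so the Hodge filtration of the reduction of $A$ has a unique $\mathfrak r_F$-stable lift. By Grothendieck--Messing theory, $A$ descends to an abelian scheme over $W$.

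The Zariski closure of the image of $I$ in a crystalline representation is connected, because a crystalline representation of $I$ with finite image is trivial. Hence \emph{a subspace of a crystalline representation, or a map between two of them, is $I$-invariant as soon as it is invariant under an open subgroup}.

Let $\cO\subset R$ be the ring of integers of a sufficiently large finite extension of $\Q_p$. For a lattice $T$ as above with an action of $\cO$, put
\[
D(T)=\mathbb D(T)\otimes_{W\otimes_{\mathbb Z_p}\cO}R\ \subset\ T\otimes_\cO B_\dR.
\]
The functors $D$ and $\Fil^wD$ are exact, and $D(T)$ is free over $R$ of rank $\mathrm{rank}_\cO T$.

\begin{lem}\label{lem:prim}
Let $e\in T[1/p]$ span an $I$-stable line, and let $\omega$ be a nonzero element of $D(\cO e)[1/p]$. Any two of the following statements imply the third:
\begin{enumerate}
\item $e$ is a primitive element of $T$;
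\item $\omega$ is a primitive element of $D(T)$;
\item $\omega$ generates $D(\cO e)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $e=ae_0$ with $e_0$ primitive. By exactness, $D(\cO e_0)$ is a direct summand of $D(T)$. Let $\omega_0$ generate it, and write $\omega=b\omega_0$. The three statements say that $a$, $b$ and $b/a$ are units.
\end{proof}

From now on $T=H^w_c(Z,\cO)/\mathrm{torsion}$.

\begin{thm}[Theorem \ref{B}]\label{thm:B}
The classes $c_Je_f$, for $J\subset\Sigma$, form a $\cW$-basis of $T_f$.
\end{thm}
\begin{proof}
All the subspaces and vectors concerned are defined over a number field, so we may work over $\cO$. By Lemma \ref{lem:KS}(1), $T_f$ is a saturated submodule of $T$. It is $I$-stable, as are the lines spanned by $e_f$ and $e_A$, and $P$ commutes with $I$. In each case this holds on an open subgroup, and the representations are crystalline.

Both $e_A$ and $\omega_A$ are primitive. By Lemma \ref{lem:prim} for $A^w$, the element $\Omega_pe_A$ generates $D(\cO e_A)$. By Proposition \ref{pro:periods}(1), an open subgroup of $I$ acts on $e_A$ and on $e_f$ through the same character $g\mapsto\Omega_p/g(\Omega_p)$. So $e_A\mapsto e_f$ is an $I$-equivariant isomorphism $\cO e_A\cong\cO e_f$. It follows that
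\begin{equation}\label{eq:gen}
\omega_f=\Omega_pe_f\quad\text{generates}\quad D(\cO e_f).
\end{equation}
By Lemma \ref{lem:KS}(3) and Theorem \ref{thm:Faltings}, $\omega_f$ is primitive in $D(T)$. Lemma \ref{lem:prim} now shows that $e_f$ is a primitive element of $T_f$.

Next consider the surjection $P\colon T_f\to P(T_f)$. The module $\Fil^wD(T_f)$ has rank one and contains the primitive element $\omega_f$, so it equals $R\omega_f$. The only filtration jump of $P(T_f)$ is $w$. By exactness of $\Fil^wD$,
\[
D(P(T_f))=\Fil^wD(P(T_f))=P(R\omega_f)=R\omega_f=D(\cO e_f).
\]
Hence $P(T_f)=\cO e_f$. In other words, when an element of $T_f$ is written in the basis $(c_Je_f)$ of $V_f$, its coefficient on $e_f$ is integral. Since every $c_J$ preserves $T_f$, all its coefficients are integral. The $c_Je_f$ lie in $T_f$, so they form a basis of it.
\end{proof}

\begin{cor}[Theorem \ref{A}]\label{cor:A}
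For every $\epsilon$ we have $(2\pi i)^wC_f^\epsilon/\Omega_\infty\in\cW^\times$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:B}, $b^\epsilon=\sum_J\epsilon(c_J)c_Je_f$ is a basis of $T_f^\epsilon$. Moreover $(2\pi i)^w[f]^\epsilon=2^{-d}\Omega_\infty b^\epsilon$.
\end{proof}

\subsection{Applications}

\begin{thm}[Theorem \ref{C}]\label{thm:C}
Let $g$ be a primitive form of the same weight and level as $f$. Suppose that the Fourier coefficients of every $g_i-f_i$ lie in $\mathfrak m$. Then $T_g^\epsilon$ has a basis congruent to $e_f^\epsilon$ modulo $\mathfrak m$, for every $\epsilon$.
\end{thm}
\begin{proof}
We may assume $g\neq f$. The lattice $T_g$ is saturated and $I$-stable, and Lemma \ref{lem:KS} holds for $g$ with the same proof. By the $q$-expansion principle, $\omega_f-\omega_g$ is zero modulo the maximal ideal of $R$. Since $\omega_g\in D(T_g)$, the image of $\omega_f$ in $D(T/T_g)$ is not primitive.

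The line $\cO e_f$ injects into $T/T_g$. By \eqref{eq:gen} and Lemma \ref{lem:prim}, the image of $e_f$ is not primitive either. Hence $e_f\equiv t\pmod{\mathfrak m}$ for some $t\in T_g$. By Lemma \ref{lem:KS}(1), this congruence holds in $H^d_c(Y,\mathscr L(\cW))/\mathrm{torsion}$, on which the $c_J$ act. Therefore $t^\epsilon\equiv e_f^\epsilon$. The class $e_f^\epsilon$ is primitive by Theorem \ref{thm:B}, so $t^\epsilon$ is a basis of the rank one module $T_g^\epsilon$.
\end{proof}

\begin{cor}\label{cor:E}
Let $E/F^+$ be an elliptic curve with complex multiplication over $\Qb$ by an order of discriminant $\Delta$, and let $f$ be its newform. Suppose that $p>d+1$, that $p$ is unramified in $F^+$ and prime to $\Delta$, and that $E$ has good reduction above $p$. Let $\omega$ generate the N\'eron differentials of $E$ at the primes above $p$. Then, for every $\epsilon$,
\[
(2\pi i)^dC_f^\epsilon\ \in\ \cW^\times\prod_{\tau\colon F^+\to\mathbb R}\int_{E^\tau(\mathbb R)}|\omega^\tau|.
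\]
\end{cor}
\begin{proof}
Put $F_0=\Q(\sqrt\Delta)$ and $F=F_0F^+$. By Deuring's theorem, $f$ is a theta lift from $F$ of parallel weight two, with $\Sigma$ induced from $F_0$, and (FL) holds. Let $E_0=\C/\mathfrak r_{F_0}$, and let $\Omega_0\,du$ generate its differentials over $\cW$. Since $A=E_0\otimes_{\mathfrak r_{F_0}}\mathfrak r_F$, we have $\Omega_\infty\in\cW^\times\Omega_0^d$.

Each $E^\tau$ is related to $E_0$ by an isogeny of degree prime to $p$. So the period lattice of $\omega^\tau$ generates the module $\cW\Omega_0$. After localising at $p$, this lattice is the sum of its real and imaginary parts. These are interchanged by $\sqrt\Delta$, which is a unit at $p$. The real period therefore also generates $\cW\Omega_0$. Now apply Corollary \ref{cor:A}.
\end{proof}

\appendix
\section{A lemma on Mumford--Tate groups}\label{app}

Let $B$ be an abelian variety over a number field, with Mumford--Tate group $\cG$. Let $\cG_p$ be the identity component of the Zariski closure of the Galois image on $H^1(B,\Q_p)$. We use three known facts.
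\begin{enumerate}
\item We have $\cG_p\subset\cG_{\Q_p}$ \cite{De}.
\item The group $\cG_p$ is reductive, and its commutant on $H^1(B,\Q_p)$ is that of $\cG_{\Q_p}$ \cite{Fa83}.
\item The connected centres of $\cG_p$ and $\cG_{\Q_p}$ coincide (\cite[Theorem 1.3.1]{Vas}, \cite[Corollary 2.11]{UY}).
\end{enumerate}

\begin{lem}\label{lem:MT}
Let $\rho$ be a representation of $\cG$ over $\Qb_p$ all of whose $\cG_p$-constituents have dimension one. Then $\rho(\cG)$ is a torus and $\rho(\cG_p)=\rho(\cG)$.
\end{lem}
\begin{proof}
By (2), the $\cG_p$-invariants of $\mathrm{Lie}\,\cG$ are central. As $\cG_p$ is reductive, they map onto the $\cG_p$-invariants of $\mathrm{Lie}\,\rho(\cG)$, which are therefore central too. By hypothesis $\rho(\cG_p)$ is a torus. It lies in a maximal torus of $\rho(\cG)$, whose Lie algebra is then invariant, and hence central. A connected reductive group with a central maximal torus is a torus. Thus $\rho(\cG)$ is the image of the connected centre of $\cG$, and (3) gives the last assertion.
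\end{proof}

\end{document}
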